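\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Sym}{\mathcal{S}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\wt}{\operatorname{\mathsf{wt}}}
\newcommand{\cyc}{\operatorname{\mathsf{cyc}}}
\newcommand{\exc}{\operatorname{\mathsf{exc}}}
\newcommand{\crs}{\operatorname{\mathsf{cr}}}
\newcommand{\nst}{\operatorname{\mathsf{ne}}}
\newcommand{\cross}{\operatorname{\mathsf{cross}}}
\newcommand{\inv}{\operatorname{\mathsf{inv}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\row}{\mathbf{r}}
\newcommand{\col}{\mathbf{c}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}

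\title{Permutations, Links, Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can the cycles of a permutation be counted together with all of its crossings and nestings? We add a fifteenth parameter, a weight for cycles, to the continued fraction of Blitvi\'c and Steingr\'imsson, and keep all fourteen of their statistics. The count of cycles has to be deformed: each permutation is weighted by the HOMFLY-PT polynomial of the link formed by its cycles. The result extends to infinitely many parameters, where it contains Deb's master continued fraction. We prove that it is sharp, by classifying the nondegenerate weights for which a continued fraction with polynomial coefficients exists. In particular, the undeformed count of cycles admits no cases beyond the known ones and their symmetric images.

We also obtain the linearization coefficients of the general $q$-Laguerre polynomials as sums over derangements, and show that for a natural family of crossing weights the undeformed count always yields moment sequences exactly when the weight of a cycle is a nonnegative integer.
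\end{abstract}

\section{Introduction}

The moments $\lambda(\lambda+1)\cdots(\lambda+n-1)$ of the gamma law count permutations by cycles, while the moments of many $q$-deformed laws count them by crossings and nestings \cite{Cor07,KSZ11}. Facts of both kinds are conveniently recorded in a \emph{J-fraction}
\begin{equation}\label{eq-J}
\cfrac{1}{1-\alpha_0z-\cfrac{\beta_1z^2}{1-\alpha_1z-\cfrac{\beta_2z^2}{\ddots}}}\,,
\end{equation}
which generates weighted Motzkin paths \cite{Fla80}. The main theorem of Blitvi\'c and Steingr\'imsson \cite{BS21} interprets a J-fraction with fourteen parameters by means of fourteen permutation statistics. The number of cycles is not among them.

So far, a weight $\lambda^{\cyc(\sigma)}$ has come at the expense of other statistics. The first master J-fraction of Sokal and Zeng \cite{SZ22} has five infinite families of weights and contains the theorem of \cite{BS21}, but it has $\lambda=1$. Their second one has a free $\lambda$, but it does not separate crossings from nestings at cycle valleys, and it changes the statistic at double rises. Deb \cite{Deb23} removed the second defect, proving a conjecture of Sokal and Zeng. The first remains, and in the notation of \cite{BS21} it is the restriction $c=d$. Deb and Sokal \cite{DS24} observed that no restriction is needed at the single further value $\lambda=-1$.

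We study the following continued fraction, in which $c$, $d$ and $\lambda$ are all free. Write $[n]_{x,y}=\sum_{j=0}^{n-1}x^{n-1-j}y^j$ and $[n]_x=[n]_{1,x}$.

\begin{definition}\label{def-C}
Let $\mathcal C_\lambda(z)$ be the J-fraction \eqref{eq-J} with
\begin{equation}\label{eq-ab}
\alpha_n=\lambda uw^n+s[n]_{a,b}+t[n]_{f,g},\qquad
\beta_n=pr\,\bigl([n]_{c,d}+(\lambda-1)c^{n-1}\bigr)\,[n]_{h,\ell}.
\end{equation}
\end{definition}

The continued fraction of \cite{BS21} is $\mathcal C_1$. To interpret $\mathcal C_\lambda$ we regard the cycles of $\sigma$ as the components of a link, as Cornwell and McNew do \cite{CM20}. Its HOMFLY-PT polynomial, suitably normalized, is a polynomial $H_\sigma(q,\lambda)$ which equals $\lambda^{\cyc(\sigma)}$ at $q=1$ and equals $1$ at $\lambda=1$. Our main theorem (Theorem~\ref{thm-main}) says that $\mathcal C_\lambda$ enumerates permutations by the fourteen statistics, unchanged, and by $H_\sigma(c/d,\lambda)$.

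One would prefer the same statement with the monomial $\lambda^{\cyc(\sigma)}$ in place of $H_\sigma$. That statement is false, and we determine how much of it survives. Theorem~\ref{thm-master} lists, for every $q>0$, all nondegenerate weights that give a J-fraction with polynomial coefficients. Theorem~\ref{thm-pos} shows that the monomial weight still gives moment sequences in a family with no such J-fraction, provided that $\lambda$ is a nonnegative integer.

\begin{center}---------\end{center}

Section~\ref{sec-def} defines the weights and states the main theorem and its converse. Section~\ref{sec-cor} treats moments, orthogonal polynomials, linearization coefficients and the undeformed count of cycles. Section~\ref{sec-proof} contains the construction behind these results, the remaining proofs, and a comparison with earlier methods.

\section{Definitions and the Main Theorem}\label{sec-def}

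Let $\sigma\in\Sym_n$. For an excedance $i<\sigma(i)$, put
\[
\crs_i=\#\{x\mid x<i<\sigma(x)<\sigma(i)\},\qquad
\nst_i=\#\{x\mid x<i<\sigma(i)<\sigma(x)\}.
\]
For an anti-excedance $i>\sigma(i)$, define $\crs_i$ and $\nst_i$ by reversing all the inequalities. In both cases the \emph{height} of $i$ is $1+\crs_i+\nst_i$. The height of a fixed point $i$ is $\#\{x\mid x<i<\sigma(x)\}$. Let $\crs(\sigma)$ be the sum of the $\crs_i$.

\begin{definition}\label{def-wt}
An index $i$ of height $k$, with $\crs_i=j$ if $i$ is not fixed, has the following type and weights.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
type & condition & weight & general weight\\\hline
valley & $\sigma^{-1}(i)>i<\sigma(i)$ & $p\,c^{k-1-j}d^j$ & $A_{k,j}$\\
peak & $\sigma^{-1}(i)<i>\sigma(i)$ & $r\,h^{k-1-j}\ell^j$ & $B_{k,j}$\\
double rise & $\sigma^{-1}(i)<i<\sigma(i)$ & $s\,a^{k-1-j}b^j$ & $R_{k,j}$\\
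double fall & $\sigma^{-1}(i)>i>\sigma(i)$ & $t\,f^{k-1-j}g^j$ & $F_{k,j}$\\
fixed point & $\sigma(i)=i$ & $u\,w^k$ & $E_k$
\end{tabular}
\end{center}
The product of the weights is $\wt(\sigma)$, and the product of the general weights is $W(\sigma)$. We call $R_{k,j}$, $F_{k,j}$ and $E_k$ the \emph{level weights} of height $k$.
\end{definition}

The exponents in $\wt(\sigma)$ are the fourteen statistics of \cite{BS21}, where double rises and double falls are called linked excedances and linked anti-excedances. The general weights are those of \cite{SZ22}, reindexed.

Place $1,\dots,n$ on a horizontal line. Draw $i\mapsto\sigma(i)$ as an oriented arc above the line for an excedance, as an arc below it for an anti-excedance, and as a small clockwise circle for a fixed point. Arcs are horizontally monotone. Two arcs cross once if they are on the same side and their endpoints strictly interlace, and they do not cross otherwise. Round the corners and make every crossing positive. This gives a link diagram $D_\sigma$ with $\crs(\sigma)$ crossings and $\cyc(\sigma)$ components.

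Positivity means that above the line the arc starting further left passes over, and below the line the arc starting further right does. The arcs thus lie in separate layers, so the link does not depend on the drawing. For derangements it is the mirror image of the link in \cite{CM20}.

The HOMFLY-PT polynomial \cite{HOMFLY,PT87} is the invariant $P$ of oriented links with
\[
v^{-1}P(D_+)-vP(D_-)=(q^{-1/2}-q^{1/2})P(D_0),\qquad
P(\text{unknot})=\frac{v^{-1}-v}{q^{-1/2}-q^{1/2}},
\]
and $P(\emptyset)=1$. Here $D_+,D_-,D_0$ differ at one crossing, which is respectively positive, negative and smoothed. For a diagram $D$, let $e(D)$ be its total clockwise turning number minus its writhe, and put
\[
\langle D\rangle=(vq^{-1/2})^{e(D)}P(D),\qquad \lambda=\frac{1-v^2}{1-q}.
\]
Then $\langle D\rangle$ is unchanged by the second and third Reidemeister moves, and substitution gives three rules:
\begin{itemize}
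\item[(S1)] $\langle D_+\rangle=(1-q)\langle D_0\rangle+q\langle D_-\rangle$;
\item[(S2)] a clockwise circle without crossings contributes a factor $\lambda$;
\item[(S3)] a positive clockwise curl may be removed.
\end{itemize}

\begin{definition}
Let $H_\sigma(q,\lambda)=\langle D_\sigma\rangle$.
\end{definition}

Note that $e(D_\sigma)$ is the number of valleys and fixed points, minus $\crs(\sigma)$. We show in Section~\ref{sec-sweep} that
\begin{equation}\label{eq-special}
H_\sigma\in\mathbb Z[q,\lambda],\qquad H_\sigma(q,1)=1,\qquad H_\sigma(1,\lambda)=\lambda^{\cyc(\sigma)}.
\end{equation}

\begin{theorem}\label{thm-main}
With $c=qd$,
\[
\mathcal C_\lambda(z)=\sum_{n\ge0}\sum_{\sigma\in\Sym_n}H_\sigma(q,\lambda)\wt(\sigma)\,z^n .
\]
\end{theorem}

Since $q$ is an indeterminate, $c=qd$ is only a change of variable, and the identity has fifteen independent parameters. At $\lambda=1$ it is \cite[Theorem~1]{BS21}.

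For example, the permutations in $\Sym_4$ with valleys $1,2$ are $4321$, $3421$, $4312$ and $3412$. They give an unlink, two unknots and a Hopf link, and their total weight is $(pr)^2$ times
\[
ch\,\lambda^2+dh\,\lambda+c\ell\,\lambda+d\ell\,\bigl(q\lambda^2+(1-q)\lambda\bigr)=\lambda(d+c\lambda)(h+\ell).
\]
This total is $\beta_1\beta_2$. With $\lambda^2$ as the weight of the Hopf link, the factorization fails.

The main theorem is a special case of part (a) below. Put $M_n=\sum_{\sigma\in\Sym_n}H_\sigma(q,\lambda)W(\sigma)$, and let $N_k$ be the contribution to $M_{2k}$ of the permutations whose valleys are $1,\dots,k$.

\begin{theorem}\label{thm-master}
\textup{(a)} If $A_{k,j}=A_kq^{k-1-j}$ for all $k,j$, then $\sum_nM_nz^n$ is the J-fraction with
\[
\alpha_k=\lambda E_k+\sum_{j=0}^{k-1}(R_{k,j}+F_{k,j}),\qquad
\beta_k=A_k\bigl([k]_q+(\lambda-1)q^{k-1}\bigr)\sum_{j=0}^{k-1}B_{k,j}.
\]
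\textup{(b)} Fix a real $q>0$ and complex numbers $\lambda$, $A_{k,j}$, $B_{k,j}$ such that $N_k\ne0$ for all $k$. Let the level weights be indeterminates. Then $\sum_nM_nz^n$ is a J-fraction whose coefficients are polynomials in the level weights if and only if at least one of the following holds:
\begin{itemize}
\item[\textup{(i)}] $\lambda=1$ or $\lambda=-1/q$;
\item[\textup{(ii)}] there is $\rho\in\{1/q,-1\}$ such that $A_{k,j}=\rho^jA_{k,0}$ for all $k,j$;
\item[\textup{(iii)}] there is $\rho\in\{1/q,-1\}$ such that $B_{k,j}=\rho^jB_{k,0}$ for all $k,j$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec-proof}. The condition $N_k\neq0$ holds, for instance, if $q\le1$ and $\lambda$, $A_{k,j}$, $B_{k,j}$ are positive. At $q=1$, part (a) is the master J-fraction for permutations in \cite{Deb23}. Part (b) then says that this result, the first master J-fraction of \cite{SZ22}, and their images under reverse complementation and the sign change of \cite{DS24} exhaust the possibilities.

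\section{Corollaries and Extensions}\label{sec-cor}

\subsection{Moments and orthogonal polynomials}

A real J-fraction with all $\beta_n\ge0$ generates the moments of a probability measure, and its Hankel determinants are $\prod_{k=1}^n\beta_k^{n+1-k}$. Theorem~\ref{thm-main} therefore gives the following.

\begin{corollary}
Let all parameters be real, with $pr,c,d,h,\ell,\lambda>0$. Then $m_n=\sum_{\sigma\in\Sym_n}H_\sigma(c/d,\lambda)\wt(\sigma)$ is the moment sequence of a probability measure on $\RR$, and
\[
\det(m_{i+j})_{0\le i,j\le n}=\prod_{k=1}^n\Bigl(pr\bigl([k]_{c,d}+(\lambda-1)c^{k-1}\bigr)[k]_{h,\ell}\Bigr)^{n+1-k}.
\]
\end{corollary}

The variable $v$ of the link invariant has a place in the $q$-Askey scheme, because
\[
[n]_q+(\lambda-1)q^{n-1}=\frac{1-v^2q^{n-1}}{1-q}.
\]
Take $v^2=\mathsf{ab}\ne1$, $d=h=1$, $c=\ell=w=q$, $p=r=1-q$, $s=t=0$ and $u=(\mathsf a+\mathsf b)/\lambda$. Then
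\[
\alpha_n=(\mathsf a+\mathsf b)q^n,\qquad \beta_n=(1-q^n)(1-\mathsf{ab}\,q^{n-1}),
\]
which is the recurrence of the Al-Salam--Chihara polynomials \cite[\S14.8]{KLS10} in the variable $2x$. The entry for this family in \cite[Table~2]{BS21} requires $\mathsf{ab}=q$, that is, $\lambda=1$. A different interpretation of these moments, after rescaling, uses records \cite{PZ20}.

\subsection{Linearization coefficients}

Let $L_n$ be the monic polynomials given by $L_{n+1}=(x-\alpha_n)L_n-\beta_nL_{n-1}$, where
\begin{equation}\label{eq-lag}
\alpha_n=y\lambda+(yd+1)[n]_d,\qquad \beta_n=y[n]_d\bigl(\lambda+d[n-1]_d\bigr),
\end{equation}
and let $\mathcal L$ be their moment functional. Replacing $y$ by $yd^\nu$ and putting $\lambda=d^{-\nu}[\nu+1]_d$ gives $\alpha_n=y[n+\nu+1]_d+[n]_d$ and $\beta_n=y[n]_d[n+\nu]_d$. These are the general $q$-Laguerre polynomials of Pan and Zeng \cite{PZ20}, in base $d$.

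Cut $\{1,\dots,n_1+\dots+n_k\}$ into consecutive blocks of sizes $n_1,\dots,n_k$. Let $\mathcal D(n_1,\dots,n_k)$ be the set of permutations that map no element into its own block. Let $\exc(\sigma)$ be the number of excedances, and let $\cross(\sigma)$ be $\crs(\sigma)$ plus the number of double rises, which is the crossing number of \cite{Cor07}.

\begin{theorem}\label{thm-lin}
$\displaystyle\quad
\mathcal L(L_{n_1}\cdots L_{n_k})=\sum_{\sigma\in\mathcal D(n_1,\dots,n_k)}y^{\exc(\sigma)}d^{\cross(\sigma)}H_\sigma(1/d,\lambda).$
\end{theorem}

At $d=1$ this is the formula with cycles of Foata and Zeilberger \cite{FZ88} and Zeng \cite{Zen92}. At $\lambda=1$ it is the formula with crossings of Kasraoui, Stanton and Zeng \cite{KSZ11}. Individual summands may have negative coefficients, so the theorem does not by itself explain the coefficientwise positivity proved in \cite{PZ20} for integers $\nu\ge0$.

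In the proof, give weight $p$ to a valley, $s$ to a double rise, $t$ to a double fall and $d$ to a crossing of $D_\sigma$, and multiply by $H_\sigma$. We take $q=1/d$ and assume that
\begin{equation}\label{eq-st}
st=pd.
\end{equation}
The theorem concerns the case $p=y$, $s=yd$, $t=1$.

\begin{lemma}\label{lem-slide}
Let $o<i$. Suppose that one of the preimages of $i,i+1$ is $o$, that the other lies outside $[o,i+1]$, and that their images lie outside $\{i,i+1\}$. Form four permutations by exchanging or not exchanging the two preimages and, independently, the two images. The total weight of the two with $o\mapsto i+1$ is $d$ times the total weight of the two with $o\mapsto i$.
\end{lemma}

\begin{proof}
Contract $i$ and $i+1$ to one point, draw the arcs as semicircles, and then separate the two points again inside a small disc. The four diagrams agree outside this disc, and so do the types of all other indices. In five of the six possible cases, the numbers of crossings inside the disc are as follows.
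\begin{center}
\begin{tabular}{llcc}
other preimage & images & $o\mapsto i$ & $o\mapsto i+1$\\\hline
left & both right & $1,2$ & $2,3$\\
left & both left & $0,1$ & $1,2$\\
left & one on each side & $0,1$ & $1,2$\\
right & both right & $0,1$ & $1,2$\\
right & both left & $0,1$ & $1,2$
\end{tabular}
\end{center}
In each row the unordered pair of types of $i,i+1$ is the same for all four permutations, and the disc contains a positive braid on two strands. Let $G$ be $d$ times a positive crossing. By (S1), $G^2=(d-1)G+d$, so $G(1+G)=d(1+G)$. This settles these five cases.

In the last case the other preimage is on the right and there is one image on each side. Let $U$ be the crossingless tangle with a peak at $i$ and a valley at $i+1$. Let $V$ be the crossingless tangle formed by a double rise and a double fall, in either order. The permutations with $o\mapsto i$ contribute $pU+stV$. The others contribute $stV+pd^2K$, where $K$ has a valley at $i$, a peak at $i+1$, and one crossing on each side of the line.

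Switching the upper crossing of $K$ gives $U$, and smoothing it gives $V$ with a positive clockwise curl. Thus $K=qU+(1-q)V$. By \eqref{eq-st},
\[
stV+pd^2K=stV+pdU+st(d-1)V=d(pU+stV).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lin}]
Fix all blocks but one, and let $I_n$ be the weighted sum when that block has size $n$. Let $I_{1,n}$ be the sum when it is replaced by a singleton $\{o\}$ followed by a block $J$ of size $n\ge1$. Then
\[
I_{1,n}=I_{n+1}+X_n+Y_n+Z_n,
\]
where the four terms collect the permutations for which $J$ contains, respectively, neither of $\sigma(o)$ and $\sigma^{-1}(o)$, only $\sigma(o)$, only $\sigma^{-1}(o)$, and both. By Lemma~\ref{lem-slide}, each of $X_n$ and $Z_n$ is $[n]_d$ times its part with $\sigma(o)=o+1$.

Suppose that $\sigma(o)=o+1$. If also $\sigma(o+1)=o$, deleting this cycle removes a factor $p\lambda$. Otherwise merge $o$ and $o+1$. This removes a factor $s$. Indeed, if one of the two points is a double rise, the diagram is unchanged and one double rise is lost. If they are a valley and a peak, they form a positive clockwise curl of weight $pd=st$, which becomes a double fall of weight $t$.

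The merged point has its image outside $J$, and merging is reversible. With $Y_0=0$ we obtain
\[
X_n=s[n]_dI_n,\qquad Z_n=[n]_d\,(p\lambda I_{n-1}+sY_{n-1}).
\]
The diagram of $\sigma^{-1}$ is obtained from $D_\sigma$ by a half turn about the horizontal line and a reversal of all orientations. So inversion preserves $H_\sigma$ and $\crs(\sigma)$, and exchanges $s$ with $t$. Hence $I_n$ is symmetric in $s,t$, and $Y_n=t[n]_dI_n$. Altogether,
\[
I_{1,n}=I_{n+1}+(s+t)[n]_dI_n+[n]_d\bigl(p\lambda+st[n-1]_d\bigr)I_{n-1}.
\]

The left side of the theorem satisfies the same recurrence, since $L_1L_n=L_{n+1}+(\alpha_n-\alpha_0)L_n+\beta_nL_{n-1}$. Induction on $\sum_i\max(n_i-1,0)$ reduces the claim to blocks of size one. There the left side is $\mathcal L((x-\alpha_0)^k)$, and the claim is Theorem~\ref{thm-main} with $u=0$, $a=c=f=h=r=1$ and $b=g=\ell=d$.
\end{proof}

\subsection{The undeformed count of cycles}

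Theorem~\ref{thm-master}(b) treats the level weights as indeterminates. For the fourteen parameters there is also a statement about numerical values.

\begin{corollary}\label{cor-plain}
Fix positive values of the fourteen parameters. The J-fraction of $\sum_n\sum_{\sigma\in\Sym_n}\lambda^{\cyc(\sigma)}\wt(\sigma)z^n$ has coefficients polynomial in $\lambda$ if and only if $c=d$ or $h=\ell$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm-main} at $q=1$, together with reverse complementation. For necessity, the coefficients up to $z^5$ (most easily found from Lemma~\ref{lem-sweep} below) give
\[
\alpha_2=\lambda uw^2+sa+tf+(sb+tg)\,\frac{(ch+d\ell)+\lambda(c\ell+dh)}{\lambda(ch+d\ell)+(c\ell+dh)}.
\]
This is a polynomial in $\lambda$ only if $ch+d\ell=c\ell+dh$, that is, $(c-d)(h-\ell)=0$.
\end{proof}

A sequence can consist of moments without having a simple J-fraction. Give weight $x$ to each crossing above the line and $y$ to each crossing below it, and let the remaining weights depend on the height:
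\begin{equation}\label{eq-xy}
A_{k,j}=p_kx^j,\quad B_{k,j}=y^j,\quad R_{k,j}=s_kx^j,\quad F_{k,j}=t_ky^j,\quad E_k=u_k.
\end{equation}

\begin{theorem}\label{thm-pos}
Let $\lambda\in\RR$ and $x,y\in(-1,1)$, with $(x,y)\neq(0,0)$. The numbers $m_n=\sum_{\sigma\in\Sym_n}\lambda^{\cyc(\sigma)}W(\sigma)$ with weights \eqref{eq-xy} form a moment sequence for all choices of $p_k\ge0$ and $s_k,t_k,u_k\in\RR$ if and only if $\lambda\in\{0,1,2,\dots\}$.
\end{theorem}

The proof is in Section~\ref{sec-pos}. By contrast, every $\lambda>0$ is allowed at $x=1$, by Theorem~\ref{thm-master}(a).

\section{The Central Construction}\label{sec-proof}

\subsection{Preliminaries}

Associate with $\sigma$ a path whose $i$th step depends on the type and the height $k$ of $i$. A valley gives an upstep from $k-1$ to $k$, a peak gives a downstep from $k$ to $k-1$, and the other three types give three kinds of level step at height $k$. Unless $i$ is fixed, label the step by $\crs_i$. We use the known fact that this is a bijection from $\Sym_n$ onto the Motzkin paths of length $n$ with these five kinds of step, each label being arbitrary in $\{0,\dots,k-1\}$. This is the form of the Foata--Zeilberger bijection \cite{FZ90} given in \cite[Section~4]{BS21}.

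The Hecke algebra $\He_k$ has generators $T_1,\dots,T_{k-1}$, subject to the braid relations and to $T_i^2=(1-q)T_i+q$. Both $\He_0$ and $\He_1$ consist of scalars. In $\He_k$ put
\[
\tau_0=1,\qquad \tau_j=T_{k-1}T_{k-2}\cdots T_{k-j},\qquad S_k(x)=\sum_{j=0}^{k-1}x^j\tau_j .
\]
We need two standard facts \cite[\S\S4--5]{Jon87}. The elements $X$ and $XT_{k-1}Y$, with $X,Y\in\He_{k-1}$, span $\He_k$. There is an $\He_{k-1}$-bimodule map $\eps_k:\He_k\to\He_{k-1}$ with
\[
\eps_k(X)=\lambda X,\qquad \eps_k(XT_{k-1}Y)=XY .
\]
Put $\tr_k=\eps_1\cdots\eps_k$, and let $\chi$ be the character $T_i\mapsto1$.

We also use the Burau representation of $\He_k$, on coordinates $0,\dots,k-1$. Here $T_{k-1-i}$ is the matrix with block $\left(\begin{smallmatrix}0&1\\q&1-q\end{smallmatrix}\right)$ in coordinates $i,i+1$, and the identity elsewhere. Write $\row_i$ and $\col_i$ for the unit rows and columns, $\mathbf1$ for the column of ones, and
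\[
\pi=(1,q^{-1},\dots,q^{1-k}).
\]
Checking on generators gives $\pi Z=\chi(Z)\pi$ and $Z\mathbf1=\chi(Z)\mathbf1$ for $Z\in\He_k$. The matrix $\tau_j$ is the identity on coordinates greater than $j$, and
\begin{equation}\label{eq-tau}
\begin{aligned}
\row_0\tau_j&=\row_j, &\qquad \row_i\tau_j&=q\row_{i-1}+(1-q)\row_j\quad(1\le i\le j),\\
\tau_j\col_i&=q\col_{i+1}\quad(i<j), & \tau_j\col_j&=\col_0+(1-q)(\col_1+\dots+\col_j).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-key}
For all $Z\in\He_k$,
\begin{align}
\chi(\eps_k(Z))&=\chi(Z)+(\lambda-1)\,\row_0Z\col_0,\label{eq-key1}\\
\chi\bigl(\eps_k(S_k(1/q)Z)\bigr)&=\bigl([k]_{1/q}+\lambda-1\bigr)\chi(Z).\label{eq-key2}
\end{align}
\end{lemma}

\begin{proof}
The subalgebra $\He_{k-1}$ acts on $\row_0$ and on $\col_0$ through $\chi$, and $\row_0T_{k-1}\col_0=0$. This gives \eqref{eq-key1} on the spanning set above. For \eqref{eq-key2}, note that $\row_0S_k(1/q)=\pi$ and $\pi Z\col_0=\chi(Z)$.
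\end{proof}

\subsection{Sweeping the diagram}\label{sec-sweep}

\begin{lemma}\label{lem-sweep}
Start with $Z=1\in\He_0$ and read $i=n,n-1,\dots,1$. At an index of height $k$ and label $j$, replace $Z$ by
\[
\begin{array}{ll@{\qquad\quad}ll}
Z\tau_j\in\He_k & \text{at a peak,} & \eps_k(\tau_jZ)\in\He_{k-1} & \text{at a valley,}\\
Z\tau_j\in\He_k & \text{at a double fall,} & \tau_jZ\in\He_k & \text{at a double rise,}
\end{array}
\]
and by $\lambda Z$ at a fixed point. The final scalar is $H_\sigma(q,\lambda)$.
\end{lemma}

\begin{proof}
Draw the arc leaving $i$ so that it crosses the $\crs_i$ arcs counted at $i$ immediately. Midway between consecutive points, the arcs on each side of the line are then ordered by their destinations, the nearest being innermost. Number them from the outside in.

We claim that, in evaluating $\langle D_\sigma\rangle$, the part of the diagram already read may be replaced by the current $Z\in\He_k$. Here $Z$ is viewed as a combination of braids, placed along $k$ nested half turns from the upper arcs to the lower arcs and read in that direction. This is meaningful because (S1) and the Reidemeister moves give the relations of $\He_k$.

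A peak adds an innermost strand, which is the inclusion $\He_{k-1}\subset\He_k$. At a peak or a double fall, the outgoing lower strand moves from position $k$ to position $k-j$, which multiplies $Z$ by $\tau_j$ on the right. At a double rise or a valley, the outgoing upper strand does the same before entering $Z$, which multiplies $Z$ by $\tau_j$ on the left. A valley also joins the innermost lower and upper strands by a clockwise turn, and by (S2) and (S3) this is $\eps_k$. A fixed point is covered by (S2).
\end{proof}

The lemma shows that $H_\sigma$ is a polynomial. For $\lambda=1$ every step preserves $\chi(Z)$, by \eqref{eq-key1}. For $q=1$, the element $Z$ is the permutation recording how the strands are joined, multiplied by $\lambda$ for each completed cycle. This proves \eqref{eq-special}.

Put $\mathsf A_k=\sum_jA_{k,j}\tau_j\in\He_k$, and define $\mathsf B_k,\mathsf R_k,\mathsf F_k$ in the same way.

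\begin{proof}[Proof of Theorems~\ref{thm-master}(a) and~\ref{thm-main}]
Fix a Motzkin path and sum over its labels and its kinds of level step. By Lemma~\ref{lem-sweep}, a downstep, a level step and an upstep then act by
\begin{equation}\label{eq-ops}
Z\mapsto Z\mathsf B_k,\qquad Z\mapsto\Lambda_k(Z):=\mathsf R_kZ+Z\mathsf F_k+\lambda E_kZ,\qquad Z\mapsto\eps_k(\mathsf A_kZ).
\end{equation}
The first two maps multiply $\chi(Z)$ by $\sum_jB_{k,j}$ and by $\alpha_k$. Since $\mathsf A_k=A_kq^{k-1}S_k(1/q)$, the third multiplies it by $A_k([k]_q+(\lambda-1)q^{k-1})$, by \eqref{eq-key2}. As $\chi$ is the identity on $\He_0$, the total weight of the path is the product of these scalars. Flajolet's correspondence \cite{Fla80} gives Theorem~\ref{thm-master}(a). For Theorem~\ref{thm-main}, use the weights $\wt$, for which $A_k=pd^{k-1}$.
\end{proof}

\begin{remark}\label{rem-random}
Let $0\le q\le1$. Multiplication by $T_i$ sends each standard basis element of $\He_k$ to a convex combination of basis elements. So does $\eps_k$, apart from a factor $\lambda$ on those lying in $\He_{k-1}$. Thus Lemma~\ref{lem-sweep} describes a Markov chain, and $H_\sigma$ is the expectation of $\lambda^{|K|}$, where the random set $K$ consists of the fixed points and the valleys at which this factor occurs. At $q=1$, it is the set of cycle minima.
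\end{remark}

\subsection{The converse}

Two symmetries shorten the proof of Theorem~\ref{thm-master}(b). \emph{Rotation} of $D_\sigma$ by a half turn in the plane gives the diagram of the reverse complement of $\sigma$. It preserves $H_\sigma$, and exchanges $A$ with $B$ and $R$ with $F$. \emph{Duality} is the identity
\begin{equation}\label{eq-dual}
H_\sigma(q,\lambda)=(-q)^{-e(D_\sigma)}H_\sigma(1/q,-q\lambda).
\end{equation}
To see it, let primes refer to the parameters $(1/q,-q\lambda)$. The map $T_i\mapsto-qT_i'$ is an isomorphism that carries $\eps_k$ to $(-q)^{-1}\eps_k'$, so Lemma~\ref{lem-sweep} gives \eqref{eq-dual}. Hence $M_n$ and $N_k$ are unchanged if we pass to $(1/q,-q\lambda)$, multiply each weight with label $j$ by $(-q)^j$, and divide the weights of valleys and fixed points by $-q$. This exchanges the two alternatives in each of (i), (ii) and (iii).

Sufficiency now follows. Case (ii) with $\rho=1/q$ is part (a). For $\lambda=1$ the proof of (a) works with arbitrary $A_{k,j}$, by \eqref{eq-key1}. The symmetries give the other cases.

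For necessity, say that $A$ is \emph{regular at $k$} if $\mathsf A_k$ is a multiple of $S_k(1/q)$, and likewise for $B$. Put $\bA_n=\mathsf A_1\cdots\mathsf A_n$ and $\bB_n=\mathsf B_1\cdots\mathsf B_n$. By \eqref{eq-ops}, $N_n=\tr_n(\bA_n\bB_n)$. We need two facts about the Burau representation of $\He_n$ for $q>0$.

\begin{lemma}\label{lem-span}
If a row $\ba$ is not a multiple of $\pi$, then $\pi$ and the rows $\ba\tau_j^m$, for $0\le j<n$ and $m\ge0$, span $\CC^n$.
\end{lemma}

\begin{proof}
Otherwise all these rows annihilate some column $\xi\ne0$, which is not constant since $\pi\mathbf1>0$. Put $\ba'=\ba-a_0\pi$ and $\xi'=\xi-\xi_0\mathbf1$. Both are nonzero, both have zeroth coordinate $0$, and $\ba'\tau_j^m\xi'$ does not depend on $m$.

Let $j$ be least such that neither vector vanishes identically on the coordinates $0,\dots,j$. Since $\tau_j$ is the identity on the later coordinates, we may discard them. Then $\ba'$ is a nonzero multiple of $\row_j$, or $\xi'$ is a nonzero multiple of $\col_j$.

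In the first case, the rows $\row_j\tau_j^m$ with $0\le m\le j$ form a triangular basis by \eqref{eq-tau}, and each has sum $1$. They all take the same value on $\xi'$, so $\xi'$ is constant, and hence zero. In the second case, the columns $\tau_j^m\col_j=q^{m-j}\tau_j^j\col_m$ with $0\le m\le j$ form a basis on which $\pi$ takes a single nonzero value. So $\ba'$ is a multiple of $\pi$, and hence zero. Both conclusions contradict the choice of $j$.
\end{proof}

\begin{lemma}\label{lem-reg}
Suppose that $\chi(\bB_{n-1})\ne0$, that $\mathsf B_n\neq0$, and that every row of the matrix $\bB_n$ is a multiple of $\pi$. Then $B$ is regular at $1,\dots,n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. We have $\row_0\bB_n=\chi(\bB_{n-1})\sum_jB_{n,j}\row_j$, so $\mathsf B_n$ is a nonzero multiple of $S=S_n(1/q)$.

The span $V$ of $\row_1,\dots,\row_{n-1}$ is the Burau representation of $\He_{n-1}$, with $q(\pi-\row_0)$ in the role of $\pi$. By \eqref{eq-tau}, for $i\ge1$ the first nonzero coordinate of $\row_iS$ is in position $i-1$, where it equals $q\sum_{j=i}^{n-1}q^{-j}$. So $S$ is injective on $V$. Also $(\pi-\row_0)S=(\chi(S)-1)\pi$. Hence the only vectors of $V$ sent into $\CC\pi$ are the multiples of $\pi-\row_0$. It follows that $V\bB_{n-1}\subseteq\CC(\pi-\row_0)$, and the induction hypothesis applies.
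\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm-master}(b)]
Suppose that the series is a J-fraction with polynomial coefficients, and put $\nu_k=\beta_1\cdots\beta_k$. Note that $\lambda\ne0$, because $N_1\ne0$.

\emph{Step 1: the $\beta_k$ are constants and the $\alpha_k$ are linear.}
The expansion in Motzkin paths gives
\begin{align*}
M_{2k}&=\nu_k+(\text{a polynomial in }\alpha_0,\dots,\alpha_{k-1},\beta_1,\dots,\beta_{k-1}),\\
M_{2k+1}&=\nu_k\alpha_k+(\text{a polynomial in }\alpha_0,\dots,\alpha_{k-1},\beta_1,\dots,\beta_k).
\end{align*}
Assume inductively that $\beta_1,\dots,\beta_{k-1}$ are nonzero constants. Then $\alpha_0,\dots,\alpha_{k-1}$ and $\beta_k$ are determined by $M_0,\dots,M_{2k}$, so they involve only level weights of height less than $k$. Differentiating $M_{2k+1}$ with respect to $E_k$ gives
\begin{equation}\label{eq-der}
\lambda N_k=\nu_k\,\partial\alpha_k/\partial E_k .
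\end{equation}
Thus $\beta_k$ divides a nonzero constant, which completes the induction.

The terms of $M_{2k+2}$ involving $\alpha_k$ are $\nu_k\alpha_k(\alpha_k+2\alpha_0+\dots+2\alpha_{k-1})$. By \eqref{eq-der},
\[
\partial M_{2k+2}/\partial E_k=2\lambda N_k(\alpha_0+\dots+\alpha_k).
\]
The left side is a linear form, since a path of length $2k+2$ with a level step at height $k$ has exactly two level steps. So each $\alpha_k$ is a linear form in the level weights of height at most $k$.

\emph{Step 2: isolating one height.}
Fix $n$ and set the level weights of all other heights to zero, so that $\alpha_k=0$ for $k<n$. For $m\ge1$, take the part of $M_{2n+m}$ of degree $m$. Both for permutations and for the J-fraction, it comes from the path with $n$ upsteps, then $m$ level steps, then $n$ downsteps. Hence
\[
\tr_n\bigl(\bA_n\Lambda_n^m(\bB_n)\bigr)=\nu_n\alpha_n^m .
\]
The coefficient of $E_n^2$ for $m=2$, together with \eqref{eq-der}, gives $\nu_n=N_n$. Let $\theta_j$ and $\gamma_i$ be the coefficients of $R_{n,j}$ and $F_{n,i}$ in $\alpha_n$. Left and right multiplications commute, so comparing coefficients gives
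\begin{equation}\label{eq-geom}
\tr_n\bigl(\bA_n\tau_j^m\bB_n\tau_i^{m'}\bigr)=N_n\theta_j^m\gamma_i^{m'}\qquad(m,m'\ge0).
\end{equation}

\emph{Step 3: height two.}
Assume from now on that (i) fails. On $\He_2$,
\[
\tr_2=\frac{\lambda(1+q\lambda)}{1+q}\,\chi+\frac{\lambda(\lambda-1)}{1+q}\,\chi_-,
\]
where $\chi_-$ is the character $T_1\mapsto-q$. Both coefficients are nonzero. By \eqref{eq-geom} the sequence $\tr_2(\bA_2T_1^m\bB_2)$ is geometric, so $\chi(\bA_2\bB_2)=0$ or $\chi_-(\bA_2\bB_2)=0$. Duality exchanges the two characters, so we may assume the latter. Since $N_1\neq0$ and $\chi_-(\mathsf A_2)=A_{2,0}-qA_{2,1}$, this says that $A$ or $B$ is regular at $2$.

\emph{Step 4: the first height by which both families have been irregular.}
We show that one of $A,B$ is regular at every height, which is (ii) or (iii). Suppose not. After a rotation we may assume that $A$ is first irregular at $n$, and that $B$ is irregular at some height at most $n$. By Step~3, $n\ge3$.

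Applying \eqref{eq-key2} repeatedly gives a constant $\kappa$ with $\tr_{n-1}(\bA_{n-1}Z)=\kappa\chi(Z)$ for $Z\in\He_{n-1}$. As $N_{n-1}=\kappa\chi(\bB_{n-1})$, both of these factors are nonzero. Let $\ba=\row_0\mathsf A_n=\sum_jA_{n,j}\row_j$, which is not a multiple of $\pi$. If $X$ and $Y$ are products of generators, then \eqref{eq-key1} gives
\[
\tr_n(\bA_nX\bB_nY)=\kappa\,\phi_XY\col_0,\qquad
\phi_X:=\chi(\mathsf A_n\bB_n)\,\pi+(\lambda-1)\,\ba X\bB_n .
\]
For $X=\tau_j^m$, equation \eqref{eq-geom} becomes
\begin{equation}\label{eq-phi}
\phi_X\tau_i^{m'}\col_0=\gamma_i^{m'}\,\phi_X\col_0 .
\end{equation}
We have $\phi_1\col_0=N_n/\kappa\ne0$, and $\tau_i\col_0=q\col_1$ for every $i\ge1$. So the $\gamma_i$ with $i\ge1$ have a common value $\gamma$. Taking $i=n-1$ in \eqref{eq-phi} shows that
\[
\phi_X\col_l=(\gamma/q)^l\,\phi_X\col_0\qquad(0\le l<n).
\]
Taking $X=1$, $i=1$ and using the quadratic relation gives $\gamma\in\{1,-q\}$. Next, $\tau_2^3\col_0=q^2(\col_0+(1-q)(\col_1+\col_2))$. If $\gamma=-q$, then \eqref{eq-phi} with $X=1$, $i=2$, $m'=3$ reads $q^2=-q^3$, which is false. Therefore $\gamma=1$, and each $\phi_X$ is a multiple of $\pi$.

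Since $\lambda\ne1$, the matrix $\bB_n$ sends every $\ba\tau_j^m$ into $\CC\pi$, and it does the same to $\pi$. By Lemma~\ref{lem-span}, all its rows are multiples of $\pi$. By Lemma~\ref{lem-reg}, $B$ is regular at $1,\dots,n$. This is a contradiction.
\end{proof}

\subsection{Positivity}\label{sec-pos}

\begin{proof}[Proof of Theorem~\ref{thm-pos}]
Here $q=1$, so $\He_k=\RR[\Sym_k]$ and $\tr_k(\omega)=\lambda^{\cyc(\omega)}$ for $\omega\in\Sym_k$. Let $*$ be the linear extension of $\omega\mapsto\omega^{-1}$.

Build $\sigma$ from right to left as before, but now order the open arcs on both sides of the line by their right endpoints, and choose at each point which of them end there. This is a history in the manner of \cite{Bia93}, and it produces each permutation once. Ending an arc that has $j$ open arcs inside it creates $j$ crossings. Thus a peak acts by the inclusion $\He_{k-1}\subset\He_k$, while a level step and a valley act by
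\[
\Lambda_k(Z)=s_kS_k(x)Z+t_kZS_k(y)^*+\lambda u_kZ,\qquad Z\mapsto p_k\,\eps_k\bigl(S_k(x)ZS_k(y)^*\bigr).
\]
Let $\Theta$ be the sum of these three operators on $\bigoplus_k\He_k$, and let $\Omega=1\in\He_0$. Then $m_n$ is the coefficient of $\Omega$ in $\Theta^n\Omega$.

Put $G_k(x)=S_1(x)\cdots S_k(x)=\sum_\omega x^{\inv(\omega)}\omega$. For $|x|<1$, this element is positive definite in every orthogonal representation of $\Sym_k$ \cite{BoS91}. Declare the spaces $\He_k$ mutually orthogonal, and on $\He_k$ set
\[
(Z,Z')=p_1\cdots p_k\,\tr_k\bigl(Z^*G_k(x)Z'G_k(y)\bigr).
\]
Since $G_k=G_{k-1}S_k=S_k^*G_{k-1}$, the valley operator is adjoint to the inclusion. Since $S_k^*G_k=G_kS_k$, the operator $\Lambda_k$ is symmetric. Hence $m_{i+j}=(\Theta^i\Omega,\Theta^j\Omega)$.

If $\lambda$ is a nonnegative integer, then $\tr_k$ is the trace of the permutation action on $(\RR^\lambda)^{\otimes k}$, so the form is positive semidefinite. The Hankel matrices are then positive semidefinite too, and $(m_n)$ is a moment sequence.

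Conversely, suppose that $\lambda$ is not a nonnegative integer and that $(m_i)$ is always a moment sequence. Choose $n\geq1$ with $\binom{\lambda}{n}<0$. Inverting permutations if necessary, assume $x\ne0$.

Let $Q_k$ be left multiplication by $S_k(x)-[k]_{-x}$ on $\He_k$, with $Q_0=0$. It is diagonalizable, being symmetric for the inner product defined by $G_k(x)$. Let $\Pi_k$ be the spectral projection onto its kernel. Choose
\[
p_1=\dots=p_n=p>0,\quad p_{n+1}=0,\quad s_k=1,\quad t_k=0,
\]
and choose the $u_k$ so that $\Lambda_n=Q_n$ and $\Lambda_k=Q_k-\eta$ for $k<n$. For small $\eta>0$ the latter operators are invertible.

Only heights up to $n$ contribute, so $\sum_im_i\zeta^{-i-1}$ is an entry of the resolvent of a finite matrix. Being rational, it is the Cauchy transform of a finitely supported measure, so its residues are nonnegative. Integrate it over a circle about $0$, so small that the closed disc contains no eigenvalue of $\Lambda_0,\dots,\Lambda_{n-1}$ and no nonzero eigenvalue of $\Lambda_n$. Expand in powers of $p$, which converges uniformly on the circle for small $p$. Paths that stay below height $n$ give functions holomorphic in the disc. The first possibly nonzero term therefore has order $p^n$, and comes from the path that rises directly to height $n$ and returns. Letting $p\to0$, we get
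\[
p^{-n}(\Pi_nV,\Pi_nV)\ge0,\qquad V=(-\Lambda_{n-1})^{-1}\cdots(-\Lambda_0)^{-1}\Omega,
\]
where inclusions are understood and the left side does not depend on $p$. As $\eta\to0$ we have $\eta(-\Lambda_k)^{-1}\to\Pi_k$. So the form is nonnegative on $\Pi_n\cdots\Pi_0\Omega$.

We claim that this vector is the antisymmetrizer $\mathbf e_n=\frac1{n!}\sum_\omega\operatorname{sgn}(\omega)\,\omega$. The left ideal $\He_k\mathbf e_{k-1}$ is the permutation representation tensored with the sign. On it $S_k(x)$ acts as the matrix $\sum_j(-x)^j\tau_j$. By \eqref{eq-tau}, for $i<k-1$ this matrix sends $\col_i$ to $\sum_{j=i+1}^{k-1}(-x)^j\col_{i+1}$ plus a combination of $\col_0,\dots,\col_i$. These sums are nonzero because $0<|x|<1$. So $\col_0$ is a cyclic vector, and all eigenspaces have dimension one.

Since $Q_k\mathbf e_k=0$, it follows that $\Pi_k\mathbf e_{k-1}$ is a multiple of $\mathbf e_k$. The sign character shows that the multiple is $1$, which proves the claim. But
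\[
p^{-n}(\mathbf e_n,\mathbf e_n)=\binom{\lambda}{n}\prod_{k=1}^n[k]_{-x}[k]_{-y}<0,
\]
a contradiction.
\end{proof}

\subsection{Ties to previous constructions}

The encoding by labeled paths is that of \cite{FZ90,BS21,SZ22}. At $q=1$, identity \eqref{eq-key2} says that exactly one of the $k$ choices at a valley closes a cycle, which is the observation behind \cite{Deb23}. For general $q$ it is a form of the familiar computation of the Markov trace of a Hecke symmetrizer; see for example \cite{AM98}. What we add is that the valley weights $pc^{k-1-j}d^j$ of \cite{BS21} are exactly the coefficients from which this symmetrizer is built, and that the symmetrizer absorbs the other four families of weights.

The trace is Ocneanu's, and the probabilistic reading of positive braids in Remark~\ref{rem-random} goes back to Jones's description of the Burau representation \cite{Jon87}. Duality is the standard symmetry of the HOMFLY-PT polynomial, and at $q=1$ equation \eqref{eq-dual} is the parity lemma of Deb and Sokal \cite{DS24}. Finally, the form in Section~\ref{sec-pos} combines the $q$-Fock inner product of Bo\.zejko and Speicher \cite{BoS91} with a weight on cycles of the kind studied by Bo\.zejko and Gu\c{t}\u{a} \cite{BG02}.

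\end{document}
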